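\documentclass[12pt,reqno]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[nottoc]{tocbibind}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=blue, citecolor=red}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Maximal Large Deviations via an Almost Invariant Maximal Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the maximal large deviation theorem of Bunimovich and Su, including its moment bound. It needs no martingale inequality and no dyadic decomposition, and its constants are explicit.
\end{abstract}

\tableofcontents

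\section{Introduction}

Let $f$ be an ergodic map preserving a probability measure $\mu$, and let $\phi$ be a bounded observable with zero mean. By Birkhoff's theorem the sums $S_n=\sum_{i=0}^{n-1}\phi\circ f^i$ are $o(n)$ almost surely, which means that
\begin{equation*}
M_N:=\sup_{n\ge N}\frac{|S_n|}{n}\longrightarrow 0 \quad\text{almost surely}.
\end{equation*}

A bound for $\mu(M_N\ge\epsilon)$ measures the speed of this convergence, and is known as a \textbf{maximal large deviation} estimate. When $\mu(|S_n|\ge\epsilon n)$ decays exponentially, a union bound is enough. For slowly mixing systems one only has
\begin{equation*}
\mu(|S_n|\ge\epsilon n)=O(n^{-\beta})
\end{equation*}
(see \cite{melbourne}). The union bound then loses a power of $N$, and it gives nothing if $\beta\le1$.

Bunimovich and Su \cite[Theorem 3.1]{BS} showed that this loss can be avoided. If the transfer operator $P$ satisfies $\|P^n\phi\|_p^p=O(n^{-\beta})$ with $0<\beta<p$, then $\|M_N\|_{2p}^{2p}=O(N^{-\beta})$. They applied this to Gibbs-Markov-Young structures, billiards and intermittent maps. The purpose of the present paper is a simpler proof of their theorem. The earlier arguments known to us are as follows.
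\begin{enumerate}
\item The paper \cite{BS} proceeds in three stages. The moments of $S_n$ are bounded by Rio's inequality \cite{rio}, as in \cite{melbourne}. A doubling induction of Serfling's type \cite{serfling} extends the bound to maxima of finitely many sums. A recursion over the scales $2^jN$, closed by Birkhoff's theorem, then gives the bound for $M_N$.
\item The paper \cite{AMM} of Alves, Matias and Melbourne treats invertible maps and shortens the third stage. In place of the first two stages it quotes a maximal inequality of Dedecker et al., which comes from martingale approximation.
\item The paper \cite{KP} of Kachurovskii and Podvigin shows that, for bounded observables, power-law bounds for $\mu(|S_n|\ge\epsilon n)$ and for $\mu(M_N\ge\epsilon)$ are equivalent. To start from a mixing rate, one must still supply a theorem such as that of \cite{melbourne}.
\end{enumerate}

Each of these routes first estimates finite sums by an imported inequality, and then passes to the supremum. We estimate the supremum directly, in the form
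\begin{equation*}
Z=\sup_{n\ge0}\frac{S_n}{n+N}.
\end{equation*}
Since $n$ runs over all of $\{0,1,2,\dots\}$, the usual proof of the maximal ergodic theorem applies to $Z$. It bounds $\int Z^{2p}d\mu$ by the single correlation $\int\phi Z^{2p-1}d\mu$. Since every denominator is at least $N$, the function $Z$ changes only by $O(1/N)$ under $f$. A mixing observable is nearly orthogonal to such an almost invariant function, so this correlation is small. These two facts make up the proof, and beyond them we use only Fubini's theorem and the inequalities of H\"older and Markov.

Section \ref{defsection} fixes the notation. Section \ref{mldsection} contains the theorem and its complete proof, followed by a remark on the origin of the ingredients. Section \ref{appsection} applies the same inequality to faster mixing rates.

\section{Definitions and Notations}\label{defsection}

The following conventions are in force.
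\begin{enumerate}
\item $(\mathcal M,\mu)$ is a probability space, and $f:\mathcal M\to\mathcal M$ is a measurable map preserving $\mu$. Ergodicity is not assumed.
\item $\|\cdot\|_p$ is the norm of $L^p(\mu)$, and all functions are real-valued.
\item For $\phi\in L^\infty$ we put $K:=\|\phi\|_\infty$. After changing $\phi$ on a null set, we may assume that $|\phi|\le K$ everywhere.
\item $S_0:=0$, $S_n:=\sum_{i=0}^{n-1}\phi\circ f^i$, and $M_N:=\sup_{n\ge N}|S_n|/n$ for integers $N\ge1$.
\end{enumerate}

\begin{definition}[Transfer operator]
The operator $P:L^1\to L^1$ is determined by the duality
\begin{equation}\label{duality}
\int (P\psi)\, g\,d\mu=\int\psi\,(g\circ f)\,d\mu,\qquad \psi\in L^1,\ g\in L^\infty .
\end{equation}
The right side is at most $\|\psi\|_\infty\|g\|_1$ in absolute value, so $\|P\psi\|_\infty\le\|\psi\|_\infty$.
\end{definition}

\begin{definition}[Shifted maximal function]
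For $\phi\in L^\infty$ and an integer $N\ge1$, let
\begin{equation*}
Z=Z_\phi:=\sup_{n\ge0}\frac{S_n}{n+N}.
\end{equation*}
Since $S_0=0$ and $|S_n|\le nK$, we have $0\le Z\le K$.
\end{definition}

\section{A Direct Proof of Maximal Large Deviations}\label{mldsection}

The estimates of \cite{BS} will follow from one inequality, which holds for every bounded observable.

\begin{theorem}[Maximal large deviations]\label{mld}
Let $\phi\in L^\infty$, $p\in[1,\infty)$ and $N\ge1$. Then
\begin{equation}\label{main}
\|M_N\|_{2p}^{2p}\le 2\,\big(64\,p\,\|\phi\|_\infty\, a_N\big)^p,
\qquad\text{where } a_N:=\frac1N\sum_{k=0}^{N-1}\|P^k\phi\|_p .
\end{equation}
Consequently, the following hold for all $\epsilon>0$ and $N\ge 1$, with $C_{p,\beta}:=2\big(\frac{128p^2}{p-\beta}\big)^p$.
\begin{enumerate}
\item If $\beta\in(0,p)$ and $\|P^n\phi\|_p^p\le C_\phi n^{-\beta}$ for all $n\ge1$, then
\begin{equation*}
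\epsilon^{2p}\mu(M_N\ge\epsilon)\le\|M_N\|_{2p}^{2p}
\le C_{p,\beta}\max\{\|\phi\|_\infty^p,C_\phi\}\,\|\phi\|_\infty^p\,N^{-\beta}.
\end{equation*}
\item If $\beta>0$ and $\|P^n\phi\|_1\le C_\phi n^{-\beta}$ for all $n\ge1$, then for $p=1+\lceil\beta\rceil$ we have $\|P^n\phi\|_p^p\le C_\phi\|\phi\|_\infty^{\lceil\beta\rceil}n^{-\beta}$ and
\begin{equation*}
\epsilon^{2p}\mu(M_N\ge\epsilon)
\le C_{p,\beta}\max\{\|\phi\|_\infty^p,C_\phi\|\phi\|_\infty^{\lceil\beta\rceil}\}\,\|\phi\|_\infty^p\,N^{-\beta}.
\end{equation*}
\end{enumerate}
\end{theorem}

\begin{remark}
Items 1 and 2 contain all the assertions of \cite[Theorem 3.1]{BS}, where $p$ is an integer. The zero mean of $\phi$ is implied by the decay of $P^n\phi$. The sums in \cite{BS} are written as $\sum_{i\le n}$, and the choice of endpoints does not matter: summing over $1\le i\le n$ replaces $M_N$ by $M_N\circ f$, and summing over $0\le i\le n$ replaces it by a function bounded by $2M_N$.
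\end{remark}

The proof rests on two lemmas, which bound $\int\phi Z^{2p-1}d\mu$ from below and from above. In both, $\phi$, $p$ and $N$ are as in \eqref{main}.

\begin{lemma}\label{lower}
$\displaystyle\int Z^{2p}\,d\mu\le2\int\phi\, Z^{2p-1}\,d\mu$.
\end{lemma}

\begin{proof}
We follow Garsia \cite{garsia}. For $\lambda>0$ and $m\ge1$, consider the bounded function
\begin{equation*}
G:=\max_{0\le n\le m}\big(S_n-\lambda(n+N)\big)^+ .
\end{equation*}
Where $G>0$, the maximum is attained at some $n\ge1$, and there
\begin{equation*}
G=\phi-\lambda+\big(S_{n-1}-\lambda(n-1+N)\big)\circ f\le\phi-\lambda+G\circ f .
\end{equation*}
Where $G=0$, we have $G\le G\circ f$. Hence $G-G\circ f\le(\phi-\lambda)\mathbf 1_{\{G>0\}}$, and the left side has integral zero. As $m\to\infty$ the sets $\{G>0\}$ increase to $\{Z>\lambda\}$, so
\begin{equation*}
\lambda\,\mu(Z>\lambda)\le\int_{\{Z>\lambda\}}\phi\,d\mu .
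\end{equation*}
Multiply by $\lambda^{2p-2}$ and integrate over $\lambda\in(0,K)$. By Fubini's theorem,
\begin{equation*}
\frac1{2p}\int Z^{2p}\,d\mu\le\frac1{2p-1}\int\phi\, Z^{2p-1}\,d\mu ,
\end{equation*}
and $2p/(2p-1)\le2$.
\end{proof}

\begin{lemma}\label{upper}
$\displaystyle\int\phi\, Z^{2p-1}\,d\mu\le8pK a_N\,\|Z\|_{2p}^{2p-2}$, where $0^0:=1$.
\end{lemma}

\begin{proof}
Since $|S_n-S_n\circ f|=|\phi-\phi\circ f^n|\le2K$ for every $n$, we have
\begin{equation}\label{almostinv}
|Z-Z\circ f|\le 2K/N .
\end{equation}
Put $g:=Z^{2p-1}$ and $h:=Z^{2p-2}$. From $Z\le K$, and from \eqref{almostinv} with the mean value theorem,
\begin{equation*}
0\le g\le Kh,\qquad |g-g\circ f|\le(2p-1)\frac{2K}{N}\,(h+h\circ f).
\end{equation*}
If $p'$ is the exponent conjugate to $p$, then $\|h\circ f\|_{p'}=\|h\|_{p'}=\|Z\|_{2p}^{2p-2}$. (For $p=1$ all three equal $1$.)

Choose $m\in\{0,\dots,N-1\}$ with $\|P^m\phi\|_p\le a_N$, which is possible because $a_N$ is the average of these norms. By \eqref{duality}, the sum in the following identity telescopes:
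\begin{equation}\label{telescope}
\int\phi\, g\,d\mu=\int (P^m\phi)\, g\,d\mu+\sum_{k=0}^{m-1}\int (P^k\phi)\,(g-g\circ f)\,d\mu .
\end{equation}
H\"older's inequality now gives
\begin{align*}
\int\phi\, g\,d\mu
&\le K\|h\|_{p'}\Big(\|P^m\phi\|_p+\frac{4(2p-1)}{N}\sum_{k=0}^{m-1}\|P^k\phi\|_p\Big)\\
&\le(8p-3)Ka_N\,\|Z\|_{2p}^{2p-2}. \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{mld}]
The two lemmas give $\|Z\|_{2p}^{2p}\le16pKa_N\|Z\|_{2p}^{2p-2}$. Since $Z$ is bounded, it follows that
\begin{equation*}
\|Z_\phi\|_{2p}^2\le16pKa_N .
\end{equation*}
The same bound holds for $Z_{-\phi}$. For $n\ge N$ we have $n+N\le2n$, so $M_N\le2\max\{Z_\phi,Z_{-\phi}\}$. Therefore
\begin{equation*}
\|M_N\|_{2p}^{2p}\le4^p\big(\|Z_\phi\|_{2p}^{2p}+\|Z_{-\phi}\|_{2p}^{2p}\big)\le2(64pKa_N)^p,
\end{equation*}
which is \eqref{main}.

For item 1, let $D:=\max\{K^p,C_\phi\}$. Since $\|\phi\|_p\le K$ and $\beta<p$,
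\begin{equation*}
a_N\le\frac{D^{1/p}}{N}\Big(1+\int_0^N t^{-\beta/p}\,dt\Big)\le\frac{2p}{p-\beta}\,D^{1/p}N^{-\beta/p}.
\end{equation*}
Substituting this into \eqref{main} gives the moment bound, and Markov's inequality gives the bound for $\mu(M_N\ge\epsilon)$.

For item 2, note that $p>\beta$ and $\|P^n\phi\|_p^p\le K^{p-1}\|P^n\phi\|_1$. So item 1 applies with $C_\phi K^{\lceil\beta\rceil}$ in place of $C_\phi$.
\end{proof}

\begin{remark}
The separate ingredients are classical. Lemma \ref{lower} is Garsia's proof of the maximal ergodic theorem with a shifted threshold, followed by the integration over levels familiar from Doob's inequality. Identity \eqref{telescope} is a truncated, dual form of Gordin's decomposition \cite{gordin}. Pairing the increments of a power with conditional expectations is also the mechanism of Rio's inequality \cite{rio}, and Dedecker and Rio \cite{DR} used a Garsia-type telescoping for maxima of finitely many sums. What we believe to be new is the use of the single function $Z$, which satisfies both Lemma \ref{lower} and \eqref{almostinv}.

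The estimates for finite sums, which are the input in \cite{BS,AMM}, are a by-product here: one has $N^{-1}\max_{n\le N}|S_n|\le2\max\{Z_\phi,Z_{-\phi}\}$, so this maximum also obeys \eqref{main}. On the other hand, \eqref{almostinv} uses the boundedness of $\phi$. We do not treat the extension to unbounded observables mentioned in \cite[Remark 3.5]{BS}, or the invertible setting of \cite{AMM}.
\end{remark}

\section{An Application to Faster Mixing Rates}\label{appsection}

Because the dependence on $p$ in \eqref{main} is explicit, the same inequality covers stretched exponential mixing. It gives a short route to bounds of the kind obtained by Aimino and Freitas \cite{AF}.

\begin{corollary}
Let $\phi\in L^\infty$ satisfy $\|P^n\phi\|_1\le C_\phi e^{-\tau n^\theta}$ for all $n\ge1$, where $\tau,\theta>0$. Then there is $c>0$ such that, for all $\epsilon>0$ and $N\ge1$,
\begin{equation*}
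\mu(M_N\ge\epsilon)\le3\exp\big(-c\,(\epsilon^2N)^{\theta/(1+\theta)}\big).
\end{equation*}
\end{corollary}

\begin{proof}
For $k\ge0$ and $p\ge1$ we have $\|P^k\phi\|_p\le\max\{K,C_\phi\}\,e^{-\tau k^\theta/p}$. Comparing the sum over $k$ with an integral, we get $64pKa_N\le Bp^{1+1/\theta}/N$, where $B>0$ does not depend on $p$ or $N$. By \eqref{main} and Markov's inequality,
\begin{equation*}
\mu(M_N\ge\epsilon)\le2\Big(\frac{Bp^{1+1/\theta}}{\epsilon^2N}\Big)^p\qquad\text{for all }p\ge1 .
\end{equation*}
Let $p_0:=\big(\epsilon^2N/(eB)\big)^{\theta/(1+\theta)}$. If $p_0\ge1$, the choice $p=p_0$ gives the bound $2e^{-p_0}$. If $p_0<1$, then $3e^{-p_0}>1$ and there is nothing to prove.
\end{proof}

\end{document}
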